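\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathtools}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\oH}{\overline{\mathcal H}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bv}{\mathbf v}
\newcommand{\oD}{\overline\Delta}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\Coef}{\mathrm{Coef}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\def\d{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

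\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Arbitrary residue conditions and KP]{Moduli spaces of meromorphic differentials with arbitrary residue conditions and the KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak, Rossi and Zvonkine showed that the integrals of $\lambda_g\DR_g$ over the spaces of residueless meromorphic differentials with two zeros give the KP hierarchy, up to a Miura transformation. We remove the restrictions on the residues and on the zeros. For every genus, all orders of zeros and poles, and every linear space of admissible residues, we express the integral of $\lambda_g\DR_g\psi^d$ over the corresponding stratum as an explicit sum of traces built from the logarithm of the KP Lax operator. We deduce that the strata in which some poles have unconstrained residues define a system of commuting flows, and we identify it with the KP hierarchy coupled to a Manakov top on the algebra of pseudo-differential operators.
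\end{abstract}


\maketitle

\tableofcontents

\section*{Introduction}

In \cite{BRZ24} Buryak, Rossi and Zvonkine applied the double ramification (DR) hierarchy construction of \cite{Bur15} to the strata of meromorphic differentials all of whose residues vanish. When there are two zeros, such a stratum has dimension $2g$ and can be paired with $\lambda_g\DR_g$. Their main theorem says that these numbers, with the DR weight of one of the zeros set to $0$, are the coefficients of a system of PDEs Miura equivalent to the Kadomtsev--Petviashvili (KP) hierarchy. The proof is by a rigidity argument, and the Miura transformation is itself defined by intersection numbers. Analogous theorems have since been found for spin-weighted residueless strata and the BKP hierarchy \cite{KV25}, and for the relative projective line and the 2D-Toda hierarchy \cite{Ros26}.\\

Nonzero residues have been studied in genus zero. Differentials on the sphere with one zero and prescribed residues were counted by Sugiyama \cite{Sug17} for simple poles, by Gendron and Tahar \cite{GT22} for generic residues, and by Chen and Prado \cite{CP23} in general. Further results are in \cite{BR23,CGPT24}. Chen and Prado ask for a generating series of their numbers in the spirit of \cite{BRZ24}, and for versions with more zeros and in higher genus.\\

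Our main result, Theorem~\ref{theorem:main} in Section~\ref{section:main}, is that the KP Lax operator $L$ governs the strata with \emph{arbitrary linear conditions on the residues}. The theorem is a closed formula for the integral of $\lambda_g\DR_g\psi_0^d$ over any such stratum, with no restriction on the genus, the zeros, the poles or the DR weights. The formula is a finite sum of coefficients of traces of the form $\Tr\exp(ax+\nu\log\d_x+\cdots)$, in which the Taylor coefficients of $\log L$ are inserted. The residue conditions enter only through the linear relations that they impose on the sums of residues over subsets of poles.\\

In Section~\ref{section:KP} we use the formula to enlarge the system of \cite{BRZ24} by fields attached to further zeros and to poles with unconstrained residues, simple poles included. Theorem~\ref{theorem:hierarchy} identifies the enlarged system with Lax equations for $L$ and a second pseudo-differential operator $\Phi$. Setting $\Phi=0$ gives the main theorem of \cite{BRZ24}, which we do not use, together with a formula for the Miura transformation. The formula of Chen and Prado is another special case of Theorem~\ref{theorem:main}.\\

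The proof has two ingredients. Section~\ref{section:moduli} contains a relation that removes one residue condition. It is a form of the relations of \cite{Sau19,CMZ22}, which are also the tool of \cite{CP23}. Section~\ref{section:operators} computes integrals over the twisted DR cycle, extending the quadratic DR integrals of \cite{BR21}. We do not treat $k$-differentials with $k>1$, or integrals without the factor $\lambda_g\DR_g$.\\

\noindent{\bf Notation and conventions.}
\begin{itemize}
\item A marked point is labelled by a vector $v=(a_v,\nu_v)\in\mbZ^2$, where $a_v$ is its DR weight and $\nu_v-1$ is the order of the differential. We call $v$ a \emph{zero}, and write $v>0$, if $\nu_v\ge1$. Otherwise $v$ is a \emph{pole} and we write $v\le0$.

\medskip

\item We put $\lb v,w\rb:=a_v\nu_w-\nu_va_w$, $v_i=(a_i,\nu_i)$, $v_J:=(v_j)_{j\in J}$ and $[n]:=\{1,\ldots,n\}$.

\medskip

\item The variables $\theta_j$ commute and satisfy $\theta_j^2=0$, and $\theta_J:=\prod_{j\in J}\theta_j$. We set $0^0:=1$.
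\end{itemize}

\section{Moduli spaces of meromorphic differentials with linear residue conditions}\label{section:moduli}

\subsection{The strata and their DR integrals}

Fix $\bv=(v_0,\ldots,v_n)$ and define $g$ by $\sum\nu_i=2g-1+n$. Let
$$
Z:=\{i\in[n]\,|\,v_i>0\},\qquad S:=\{j\in[n]\,|\,v_j\le0\},\qquad
\sigma:=\begin{cases}1,&\text{if $v_0>0$},\\0,&\text{if $v_0\le0$}.\end{cases}
$$
If a differential has divisor $\sum(\nu_i-1)p_i$, then its residues at the points $p_j$, $j\in S$, form a vector in the space $V$, where $V:=\mbC^S$ if $\sigma=0$ and $V:=\{r\in\mbC^S\,|\,\sum r_j=0\}$ if $\sigma=1$. This vector determines the residue at $p_0$.\\

For a linear subspace $R\subset V$, let $\cH^R\subset\cM_{g,n+1}$ be the locus of curves carrying such a differential with residue vector in $R$, and let $\oH^R$ be its closure in $\oM_{g,n+1}$. The residues are part of the period coordinates, and the differentials with $m$ zeros and a fixed residue vector depend on $2g+m-1$ parameters. So $\cH^R$ is empty or of pure dimension $2g+d$, where
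$$
d:=|Z|+\sigma+\dim R-2.
$$

\begin{definition}
For $d\ge0$ put
$$
F(\bv;R):=\int_{\oM_{g,n+1}}\lambda_g\,\DR_g(a_0,\ldots,a_n)\,\psi_0^d\,[\oH^R].
$$
This is $0$ by convention unless $\sum a_i=0$ and $g\in\mbZ_{\ge0}$. We abbreviate $F(\bv):=F(\bv;V)$.
\end{definition}

The main theorem of \cite{BRZ24} concerns the case $R=0$, $\sigma=1$, $Z=\{1\}$, $a_1=0$.

\subsection{DR cycles on curves of compact type}

The class $\lambda_g$ vanishes on the complement of $\cM^\ct_{g,n+1}$, so we only need identities on $\cM^\ct_{g,n+1}$. Let $k\in\{0,1\}$ and let $b_0,\ldots,b_n$ be integers with sum $k(2g-1+n)$. On a boundary divisor $D$, the same condition on the two components assigns opposite weights $\pm b_D$ to the branches of the node. Put
$$
\Theta(b):=\frac12\Big(\sum b_i^2\psi_i-k\kappa_1-\sum_Db_D^2[D]\Big).
$$
On $\cM^\ct_{g,n+1}$ the $k$-twisted DR cycle is $\DR^k_g(b)=\Theta(b)^g/g!$, and $\Theta(b)^{g+1}=0$ \cite{Hai13,GZ14,JPPZ17}. Here $\DR^0_g=\DR_g$. Hence $\lambda_g\DR^k_g(b)$ is polynomial in $b$, and on the stratum of a tree it restricts to the product of the same classes over the vertices. Applying $\frac{\d}{\d b_0}-\frac{\d}{\d b_1}$ to $\Theta(b)^{g+1}=0$ gives the known relation (cf.~\cite{BSSZ15,CSS21})
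\begin{equation}\label{eq:psi}
\Big(b_0\psi_0-b_1\psi_1+\sum_Db_D[D]\Big)\DR_g^k(b)=0,
\end{equation}
where $D$ separates $p_0$ from $p_1$ and $b_D$ is the weight on the side of $p_0$.\\

We also use the following formula, conjectured in \cite[Appendix]{FP18} and proved in \cite{HS21,BHPSS23}. If at least one $v_i$ is a pole, then on $\cM^\ct_{g,n+1}$
\begin{equation}\label{eq:star}
\DR^1_g(\nu_0,\ldots,\nu_n)=\sum_\Gamma\frac{\prod_e\kappa_e}{|\Aut\Gamma|}\,\gl_{\Gamma*}\prod_{\text{vertices}}[\oH].
\end{equation}
The sum is over star-shaped trees, including the trivial one, with all marked poles on the central vertex. An edge $e$ has order $\kappa_e-1\ge0$ on its outer vertex and order $-\kappa_e-1$ on the central one. The strata at the vertices have no residue conditions.

\subsection{Multiscale differentials with linear residue conditions}

Let $p\colon\Xi\to\cM^\ct_{g,n+1}$ be the moduli stack of projectivized multiscale differentials of orders $\nu_i-1$ on curves of compact type. We use the following facts from \cite{BCGGM19} and \cite[Sections~3 and~4]{CMZ22}.
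\begin{enumerate}[ 1.]
\item The map $p$ is proper, and $\Xi$ is smooth with normal crossing boundary, stratified by level trees. Near a point with levels $0,\ldots,-l$ there are monomials $\tau_0=1,\tau_1,\ldots,\tau_l$ in the equations of the boundary, each properly dividing the next, such that for the universal differential $\omega$ the form $\omega/\tau_j$ specializes to the twisted differential on level $-j$.

\medskip

\item The periods of the twisted differentials, projectivized level by level, are local coordinates on each stratum. They are subject only to the matching of residues at horizontal nodes and to the global residue condition: if a connected component of the part above level $-j$ has no marked pole, then the residues at the nodes joining it to level $-j$ add up to zero.

\medskip

\item Let $D_\Gamma$ be the divisor of a two-level tree $\Gamma$ without horizontal edges, and let $\ell_\Gamma$ be the order of $\tau_1$ along it. The open stratum of $D_\Gamma$ is \'etale of degree $\prod_e\kappa_e/\ell_\Gamma$ over the quotient by $\Aut\Gamma$ of the product of the projectivized spaces of differentials on the two levels \cite[Proposition~4.4 and Lemma~4.5]{CMZ22}.
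\end{enumerate}

\medskip

For a level tree, let $V_j\subset V$ consist of the residue vectors that vanish at all marked poles on levels $\le-j$ and have zero sum on each side of every edge with an end on a level $\le-j$. Assign to a branch of a node the sum of the residues at the marked points beyond it. This identifies $V_{j+1}/V_j$ with the space of residues allowed on level $-j$. Indeed, the global residue condition says exactly that these residues can be balanced by residues at the marked poles of higher levels. For a two-level tree put $R^\top:=R\cap V_1$, and let $R^\bot$ be the image of $R$ in $V/V_1$.

\begin{proposition}\label{proposition:hyperplane}
Let $R\subset R'\subset V$ with $\dim R'=\dim R+1$. For a two-level tree $\Gamma$ without horizontal edges, let $[\Gamma]$ be $\prod_e\kappa_e/|\Aut\Gamma|$ times the push-forward of the product of the two projectivized level spaces with residues in $R'^\top$ and $R'^\bot$. Then on $\cM^\ct_{g,n+1}$
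\begin{equation}\label{eq:hyperplane}
[\oH^R]=-\nu_0\psi_0[\oH^{R'}]+\sum_{\Gamma\in\cA}[\Gamma]-\sum_{\Gamma\in\cB}[\Gamma].
\end{equation}
Here $\cA$ consists of the trees with $p_0$ on the bottom level and $R'^\top\not\subset R$, and $\cB$ of the trees with $p_0$ on the top level and $R'^\top\subset R$.
\end{proposition}
\begin{proof}
If a linear form $\xi$ on $V$ vanishes on $V_j$, then $\xi(\res\omega)$ is a combination of integrals of $\omega$ along loops on levels $\le-j$. Thus $\xi(\res\omega)/\tau_j$ is holomorphic, and on the stratum it equals the form induced by $\xi$ on $V_{j+1}/V_j$. Apply this to a basis of the annihilator of $R'$ adapted to the filtration. By fact~2, the resulting functions have independent differentials along the stratum. So they cut out a smooth substack transverse to the boundary strata, which is therefore the closure $\Xi^{R'}$ of $\cH^{R'}$. It meets $D_\Gamma$ where the residues lie in $R'^\top$ and $R'^\bot$, and $\ell_\Gamma p_*[D_\Gamma\cap\Xi^{R'}]=[\Gamma]$ by fact~3.\\

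Now let $\xi$ be an equation of $R$ in $R'$, and let $c$ be the leading coefficient of $\omega$ at $p_0$. On $\Xi^{R'}$ the ratio $\xi(\res\omega)/c$ is a rational section of the $(-\nu_0)$-th power of the cotangent line at $p_0$. In the interior its divisor is $\cH^R$, and it has order $0$ along horizontal divisors. Along $D_\Gamma$ the numerator has order $\ell_\Gamma$ if $R'^\top\subset R$ and $0$ otherwise. The denominator has order $\ell_\Gamma$ if $p_0$ is on the bottom level and $0$ otherwise.
\end{proof}

\section{The logarithm of the Lax operator and the twisted DR cycle}\label{section:operators}

\subsection{Exponentials of pseudo-differential operators}

Write $z:=\d_x$, and let $\Psi$ be the algebra spanned by the operators $e^{ax}f(z)$ with $a\in\mbZ$ and $f\in\mbC((z^{-1}))$, where $f(z)e^{ax}=e^{ax}f(z+a)$. We also allow power series in auxiliary variables with coefficients in $\Psi$, and call such a series \emph{small} if its constant term is zero. Let $M=M_++M_-$ be the splitting into nonnegative and negative powers of $z$, with corresponding subspaces $\Psi_\pm$, and let $M':=\d M/\d z=[M,x]$. The trace $\Tr M$ is the coefficient of $e^{0x}z^{-1}$. It vanishes on commutators, including those with $x$ and with $\log z$. For the logarithm of $\d_x$ and the associated exponential map, see \cite{KZ95}.\\

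Let $A=ax+\nu\log z$ and let $M$ be small. As power series in $t$,
$$
e^{tA}=e^{tax}z^{t\nu}\exp\Big(\nu\int_0^t\log(1+as/z)\,ds\Big),\qquad e^{t(A+M)}=W(t)e^{tA},
$$
where $W(0)=1$ and $\frac{dW}{dt}=We^{t\ad A}(M)$. Since $\ad A$ lowers the order, each coefficient of $W(t)$ is a polynomial in $t$. We can therefore set $t=1$, and the usual identities for exponentials remain valid.\\

Given $\cL=\log z+N$ with $N$ small, put $A_v:=a_vx+\nu_v\cL$ and
\begin{gather*}
E_v:=\exp A_v,\qquad D_v(M):=\frac{d}{dt}\exp(A_v+tM)\Big|_{t=0},\qquad X_v:=D_v(\cL'),\\
B(v;M_1,\ldots,M_n):=\Coef_{t_1\cdots t_n}\Tr\exp\Big(A_v+\sum t_iM_i\Big).
\end{gather*}
We write $E_v(\cL)$ and $X_v(\cL)$ when $\cL$ has to be specified. A derivation that sends $A_v$ to $M$ sends $E_v$ to $D_v(M)$. Moreover, $\Tr D_v(M)=\Tr(E_vM)$ and $B(v;M_1,M_2)=\Tr(D_v(M_1)M_2)$.\\

Expand any of these operators multilinearly in the monomials $e^{bx}z^m$ of $N$ and $M$. Each term is a monomial times a series in $z^{-1}$, whose $j$-th coefficient is a polynomial in all the exponents, homogeneous of degree $j$ in the exponents of $e^x$. Thus every such term of a trace is a polynomial in the exponents, as long as the total exponents of $e^x$ and of $z$ are fixed. We refer to this property as \emph{polynomiality}.

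\begin{lemma}\label{lemma:basis}
\begin{enumerate}[ 1.]
\item $E_v'=\nu_vX_v$, $[\cL,E_v]=a_vX_v$ and $[A_v,E_w]=\lb w,v\rb X_w$.
\item $\Tr(E_vX_w)=\delta_{v+w,0}$, and $M=\sum_v\Tr(ME_{-v})X_v=\sum_v\Tr(MX_{-v})E_v$ for every $M$.
\item The function $T(v_1,v_2,v_3):=B(v_1;X_{v_2},X_{v_3})$ is symmetric, and
$$
\Tr([E_{v_1},E_{v_2}]X_{v_3})=\lb v_2,v_1\rb\,T(v_1,v_2,v_3).
$$
\end{enumerate}
\end{lemma}
\begin{proof}
{\it 1}. We have $A_v'=\nu_v\cL'$ and $[\cL,A_v]=a_v\cL'$. The third identity follows from the first two.\\

{\it 2}. If $N=0$, then $E_v=e^{ax}\zeta_a^\nu$ and $X_v=e^{ax}\zeta_a^{\nu-1}\zeta_a'$, where $\zeta_a(z):=\exp\int_0^1\log(z+as)ds$. Since $\zeta_{-a}(z+a)=\zeta_a(z)$, for $a_v=-a_w=a$ the trace is $\res\zeta_a^{\nu_v+\nu_w-1}d\zeta_a=\delta_{\nu_v+\nu_w,0}$. For any $N$ we have $\lb w,v\rb\Tr(E_vX_w)=\Tr[A_v,E_vE_w]=0$. In a term that contains a monomial of $N$, we can vary $v$ and $w$ freely and compensate with the exponents of this monomial. So this term vanishes by polynomiality. The two expansions follow, because modulo small terms $E_v$ and $X_v$ have leading monomials $e^{a_vx}z^{\nu_v}$ and $e^{a_vx}z^{\nu_v-1}$.\\

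{\it 3}. The displayed formula follows from $[E_{v_1},E_{v_2}]=D_{v_1}([A_{v_1},E_{v_2}])$. By polynomiality it implies symmetry in $v_1,v_2$. Symmetry in $v_2,v_3$ holds by definition.
\end{proof}

\subsection{Coordinates on the space of Lax operators}\label{subsection:coordinates}

From now on $N\in\Psi_-$. Put $h_w(\cL):=\Tr E_w/\nu_w$ if $\nu_w>0$, and $h_w(\cL):=\Tr(e^{a_wx}N)$ if $\nu_w=0$. Then $h_w(\log z)=0$ and $dh_w=\Tr(E_w\,d\cL)$. By Lemma~\ref{lemma:basis}, the functions
\begin{equation}\label{eq:coordinates}
u_v:=-h_{-v}(\cL),\qquad v\le0,
\end{equation}
are formal coordinates on the space of operators $\cL$. The inverse series $\cL(u)$ is computed recursively from
\begin{equation}\label{eq:ODE}
\frac{\d\cL}{\d u_v}=-X_v(\cL),\qquad\cL(0)=\log z.
\end{equation}
For a nonempty family of poles $v_J$, define the Taylor coefficient
$$
\cL_J:=\Big(\prod_{j\in J}\frac{\d}{\d u_{v_j}}\Big)\cL\,\Big|_{u=0}.
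$$
By \eqref{eq:ODE} its order is at most $\sum_{j\in J}(\nu_j-1)\le-|J|$. Finally, put
$$
Y_v:=(X_v)_+\quad\text{if $v>0$},\qquad Y_v:=X_v\quad\text{if $v\le0$}.
$$
The operators $Y_v$, $v>0$, form a basis of $\Psi_+$. \emph{Until the end of Section~\ref{section:main}, the symbols $E_v,X_v,Y_v,B,T$ refer to $\cL=\log z$ unless another operator is indicated.}

\subsection{Integrals over the twisted DR cycle}

\begin{proposition}\label{proposition:twisted}
For $n\ge2$ we have
$$
\int_{\oM_{g,n+1}}\lambda_g\,\DR_g(a_0,\ldots,a_n)\,\DR^1_g(\nu_0,\ldots,\nu_n)\,\psi_0^{n-2}=B(v_0;X_{v_1},\ldots,X_{v_n}).
$$
The right-hand side vanishes unless $\sum a_i=0$ and $g\in\mbZ_{\ge0}$.
\end{proposition}
\begin{proof}
The trace vanishes unless $\sum a_i=0$. For fixed $g$ it is a polynomial, homogeneous of degree $2g$ in the $a_i$. It is even in them, by the antiautomorphism $x\mapsto-x$, $z\mapsto z$. This proves the last claim. Both sides are polynomial, equal $1$ for $g=0$, and are fully symmetric for $n=2$.\\

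Denote either side by $I(v_0,\ldots,v_n)$. We claim that for $n\ge3$
\begin{equation}\label{eq:recursion}
\lb v_0,v_1\rb I(v_0,\ldots,v_n)=\sum_{j=2}^n\sum_{e\in\mbZ^2}\lb v_1,e\rb\,I(v_1,v_j,-e)\,I(v_0,e,v_{[n]\setminus\{1,j\}}).
\end{equation}
For the integral, subtract $a_1$ times \eqref{eq:psi} with $b=\nu$ from $\nu_1$ times \eqref{eq:psi} with $b=a$, each multiplied by $\lambda_g\psi_0^{n-3}$ and the other DR cycle. For dimension reasons a divisor contributes only if the component of $p_1$ has exactly three special points. For the trace, take the multilinear part of $\Tr[\exp(A_{v_0}+\sum_{j\ge2}t_jX_{v_j}),E_{v_1}]=0$, and use the identities $[A_{v_0},E_{v_1}]=-\lb v_0,v_1\rb X_{v_1}$ and $[X_{v_j},E_{v_1}]=\sum_e\lb v_1,e\rb T(v_1,v_j,-e)X_e$ given by Lemma~\ref{lemma:basis}.\\

By \eqref{eq:recursion} it suffices to treat $n=2$. Suppose that $g\ge1$ is the least genus in which the difference $\Delta$ of the two sides for $n=2$ is nonzero. Let $\Delta_4$ be their difference for $n=3$ in the same genus. Below $\{i,j,k\}=\{1,2,3\}$, and $e^h:=v_i+v_j-(0,2h+1)$. Then \eqref{eq:recursion} gives
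$$
\lb v_0,v_i\rb\Delta_4=\sum_{j\ne i}\Big(\lb v_i,e^g\rb\Delta(v_i,v_j,-e^g)+\lb v_i,e^0\rb\Delta(v_0,v_k,e^0)\Big).
$$
The sum of these three equations is
$$
(2g+2)a_0\Delta_4=-\sum_k(a_i+a_j)\Big((2g+1)\Delta(v_i,v_j,-e^g)+\Delta(v_0,v_k,e^0)\Big).
$$
Let $\oD\ne0$ be the part of $\Delta$ of top degree $q$ in the variables $\nu$. It is a symmetric polynomial on triples of vectors with sum zero, of bidegree $(2g,q)$. By the last equation, $\Delta_4$ has degree at most $q$ in $\nu$. For $v_0+\cdots+v_3=0$ write $\Delta_{lm}:=\oD(v_l,v_m,-v_l-v_m)$. Taking top degree parts and eliminating $\Delta_4$, we obtain
\begin{align}
&\sum_k\lb v_0,v_k\rb\lb v_i,v_j\rb(\Delta_{ij}+\Delta_{0k})=0,\label{eq:Jacobi}\\
&\sum_ka_k\big((2g+1)\Delta_{ij}+\Delta_{0k}\big)=0\qquad\text{if $a_0=0$},\label{eq:second}
\end{align}
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.\\

Equation \eqref{eq:second} at $v_0=0$ says that the function $y\mapsto a_y\oD(0,y,-y)$ is additive. It is homogeneous of degree greater than $1$, so $\oD(0,y,-y)=0$. Next put $v_0=tw$ and $v_k=y_k-tw/3$, where $y_1+y_2+y_3=0$. Let $N_w\in\mathfrak{sl}_2$ be the vector field $y\mapsto\lb w,y\rb w$, acting diagonally on triples, and let $f_w(y):=\lb w,y\rb\frac{d}{dt}\oD(tw,y,-y-tw)|_{t=0}$. Then
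$$
\sum_k\lb w,y_k\rb\Delta_{ij}=tN_w\oD+O(t^2),\qquad\sum_k\lb w,y_k\rb\Delta_{0k}=t\sum_kf_w(y_k)+O(t^2).
$$
Since $\sum_k\lb v_0,v_k\rb\lb v_i,v_j\rb=0$, we may subtract $\oD(y_1,y_2,y_3)$ from each $\Delta_{ij}$ in \eqref{eq:Jacobi}. The coefficient of $t^2$ then gives $N_w\oD=-\sum_kf_w(y_k)$. For $w=(0,1)$, the coefficient of $t$ in \eqref{eq:second} gives $(2g+1)N_w\oD=-\sum_kf_w(y_k)$. Hence $N_{(0,1)}\oD=0$.\\

The $N_w$ span $\mathfrak{sl}_2$, so $\oD$ is invariant modulo the submodule of polynomials of the form $\sum_kf(y_k)$. By complete reducibility and bihomogeneity,
$$
\oD=c\sum_ka_{y_k}^{2g}\nu_{y_k}^q+c'\lb y_1,y_2\rb^{2g}.
$$
Here $c=0$: for $q>0$ use $N_{(0,1)}\oD=0$, and for $q=0$ use $\oD(0,y,-y)=0$. Now \eqref{eq:second} at $v_0=(0,1)$, $v_1=v_2=(1,0)$ reads $2c'(2g+2-4^g)=0$. Therefore $g=1$.\\

It remains to check that in genus one $\Delta$ vanishes for $v_0=(0,s)$, $a_1=-a_2=a$, since this forces $c'=0$. The integral is $\frac1{24}$ times the intersection number of the curves $\sum a_ip_i=0$ and $\sum(\nu_i-1)p_i=0$ in $C^3/C$, for an elliptic curve $C$. This gives $a^2(s-1)^2/24$. By Lemma~\ref{lemma:basis}, the trace is
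$$
\res\frac{(z+a)^s-z^s}{as}\,\zeta_a^{2-s}d\zeta_a.
$$
Since $z+\frac a2=\zeta_a+\frac{a^2}{24}\zeta_a^{-1}+\ldots$, the fraction equals $\zeta_a^{s-1}+\frac{a^2(s-1)^2}{24}\zeta_a^{s-3}+\ldots$, and the two values agree.
\end{proof}

\section{A trace formula for arbitrary residue conditions}\label{section:main}

\subsection{The main result}

For $r\in\mbC^S$ and $J\subset S$ put $r_J:=\sum_{j\in J}r_j$. Given a subspace $R\subset\mbC^S$, call $J$ \emph{null} if $r_J=0$ for all $r\in R$, and put
$$
\cL^R:=\log z+\sum_{J\ne\emptyset\text{ null}}\theta_J\cL_J.
$$
Thus $\cL^0$ is $\cL(u)$ evaluated at $u_v=\sum_{v_j=v}\theta_j$. A collection $\pi$ of disjoint nonempty subsets of $S$ \emph{separates} $R$ if the map $r\mapsto(r_J)_{J\in\pi}$ is injective on $R$.

\begin{theorem}\label{theorem:main}
For every $\bv$ and every linear subspace $R\subset V$ with $d\ge0$, we have
\begin{equation}\label{eq:main}
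F(\bv;R)=(-1)^{\sigma+\dim R}\sum_\pi\nu_0^{|\pi|-\sigma-\dim R}\,\Coef_{\theta_{S\setminus\bigcup\pi}}B\Big(v_0;(\cL_J)_{J\in\pi},\big(X_{v_i}(\cL^R)_+\big)_{i\in Z}\Big),
\end{equation}
where the sum is over all collections $\pi$ that separate $R$.
\end{theorem}

The exponent of $\nu_0$ can be negative only if $\sigma=1$, and then $\nu_0\ge1$.

\begin{example}
In genus zero we may set all $a_i=0$, and then all the operators commute. We have $B(v_0;M_1,\ldots,M_l)=\res z^{\nu_0}M_1\cdots M_l\,dz$, and Lagrange inversion gives
$$
\cL_J=-\frac{(b_J-1)!}{(b_J-|J|)!}z^{-b_J},\qquad b_J:=\sum_{j\in J}(1-\nu_j).
$$
For one zero and $\dim R=1$, the theorem in the form \eqref{eq:one zero} below is \cite[Theorem~1.2]{CP23}. For the orders $(0,2,-1,-1,-1,-1)$ and $R=\mbC(1,-1,2,-2)$, the partitions of $S$ contribute $5$ and two further collections contribute $-1$ each, so $F=3$.
\end{example}

Let $F^\flat(\bv;R)$ be the part of the right-hand side of \eqref{eq:main} in which $\pi$ is a partition of the whole set $S$. In these terms $X_{v_i}(\cL^R)_+$ may be replaced by $Y_{v_i}$. For $v,w>0$ and $K\subset S$ put
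$$
c(v,w;K):=\Coef_{\theta_K}\Tr\big(X_vE_{-w}(\cL^R)\big).
$$
We will prove the identity
\begin{equation}\label{eq:key}
F^\flat(\bv;R)=\sum_{S=S_0\sqcup\bigsqcup_{i\in Z}S_i}\ \sum_{w_i>0}\ \prod_{i\in Z}c(v_i,w_i;S_i)\cdot F(v_0,w_Z,v_{S_0};R_0).
\end{equation}
Here the sets $S_i$, $i\in Z$, are null (possibly empty), the projection $R\to\mbC^{S_0}$ is required to be injective, and $R_0$ is its image.\\

This identity implies the theorem. Indeed, $c(v,w;\emptyset)=\delta_{v,w}$, so \eqref{eq:key} determines $F$ by induction on $|S|$. On the other hand, Lemma~\ref{lemma:basis} gives
$$
\sum_{w>0}\Tr\big(X_vE_{-w}(\cL^R)\big)X_w(\cL^R)_+=Y_v,
$$
which does not depend on $\theta$. So if we substitute \eqref{eq:main} in the right-hand side of \eqref{eq:key}, only the collections with $\bigcup\pi=S$ survive, and we get $F^\flat(\bv;R)$.\\

We prove \eqref{eq:key} by descending induction on $\dim R$, in three steps.

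\subsubsection{Step 1 of the proof: no residue conditions}

Let $R=V$. Suppose first that some $v_i$ is a pole, and integrate $\lambda_g\DR_g\psi_0^{n-2}$ against \eqref{eq:star}. An outer vertex of genus $h$ with $m$ markings has dimension $2h+m-1$. If it does not carry $p_0$, it contributes only for $m=1$. Its effect is then to replace a zero $v_i$ by a pole $-w$, with weight $\nu_wF(v_i,w)$. If $p_0$ is on an outer vertex, the central vertex contributes only if it has three special points. These must be the node, a marked zero and the only marked pole.\\

Put $\widehat Y_v:=X_v-\sum_{w>0}\nu_wF(v,w)X_{-w}$ for $v>0$, and $\widehat Y_v:=X_v$ for $v\le0$. This substitution undoes the replacement of zeros by poles. So Proposition~\ref{proposition:twisted} gives
\begin{equation}\label{eq:full}
B(v_0;\widehat Y_{v_1},\ldots,\widehat Y_{v_n})=F(\bv)+\cC(\bv).
\end{equation}
Here $\cC(\bv)=0$ unless $\sigma=1$ and $S=\{j\}$, in which case
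$$
\cC(\bv)=\sum_{i\in Z}\sum_{w>0}\nu_wF(v_j,-w,v_i)\,F(v_0,w,v_{Z\setminus i}).
$$
In this sum $F(v_j,-w,v_i)=T(v_j,-w,v_i)$, because with a single zero only the trivial tree contributes to \eqref{eq:star}.

\begin{lemma}\label{lemma:holomorphic}
We have $\widehat Y_v=Y_v$. If $v_0,\ldots,v_n$ are zeros and $n\ge1$, then $F(\bv)=-\nu_0^{-1}B(v_0;Y_{v_1},\ldots,Y_{v_n})$.
\end{lemma}
\begin{proof}
As in \cite[Appendix]{FP18}, we use that a stratum whose only pole is simple is empty. Let $o:=(0,0)$, so that $X_o=z^{-1}$ and $B(o;M_1,M_2)=\Tr(M_1M_2)$. By Lemma~\ref{lemma:basis},
\begin{equation}\label{eq:derivative}
\sum_{w>0}\nu_w\Tr(X_{-w}M)Y_w=\sum_{w>0}\Tr(E_{-w}M')Y_w=M',\qquad M\in\Psi_+.
\end{equation}
We also use that $\sum_i\d/\d z_i$ is surjective on $\mbC[z_1,\ldots,z_n]$. Hence a multilinear form $Q$ on $\Psi_+$ that satisfies $\sum_iQ(M_1,\ldots,M_i',\ldots,M_n)=0$ identically is zero.\\

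For $v>0$ the operator $X_v=E_v'/\nu_v$ has no term of order $-1$. Therefore
$$
\widehat Y_v=Y_v+\sum_{w>0}\nu_wQ(v,w)X_{-w},\qquad Q(v,w):=\frac{\Tr((E_v)'_-E_w)}{\nu_v\nu_w}-F(v,w).
$$
The function $Q$ is symmetric, since $\Tr(E_v'E_w)=0$. View it as a bilinear form on $\Psi_+$ by means of the basis $Y_v$. Equation \eqref{eq:full} for $(o,v,w)$, together with \eqref{eq:derivative}, gives
$$
0=\Tr(\widehat Y_v\widehat Y_w)=Q(Y_v,Y_w')+Q(Y_v',Y_w).
$$
Thus $Q=0$, which is the first claim.\\

For zeros $v_0,\ldots,v_n$, view $F(\bv)$ as a multilinear form $f(Y_{v_1},\ldots,Y_{v_n})$. Apply \eqref{eq:full} to $(\bv,o)$. Since $F(o,-w,v_i)=\Tr(X_{-w}Y_{v_i})$, by \eqref{eq:derivative} we get
$$
B(v_0;Y_{v_1},\ldots,Y_{v_n},z^{-1})=\sum_if(Y_{v_1},\ldots,Y_{v_i}',\ldots,Y_{v_n}).
$$
The trace of a $z$-derivative is zero, so the left-hand side is $-\nu_0^{-1}\sum_iB(v_0;Y_{v_1},\ldots,Y'_{v_i},\ldots,Y_{v_n})$. This gives the second claim.
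\end{proof}

If $\sigma=1$ and $S=\emptyset$, the second claim of the lemma is \eqref{eq:key}. In all other cases, the only partition separating $V$ is the partition into singletons, and $F^\flat(\bv;V)=B(v_0;Y_{v_1},\ldots,Y_{v_n})$ because $\cL_{\{j\}}=-X_{v_j}$. Terms with $S_0\ne S$ occur in \eqref{eq:key} only if $\sigma=1$ and $S=\{j\}$, and then $c(v_i,w;S)=\nu_wT(-w,v_j,v_i)$. So \eqref{eq:key} for $R=V$ is exactly \eqref{eq:full}.

\subsubsection{Step 2 of the proof: the trees in $\cA$ and differentials with one zero}

Let $R\ne V$. Choose $\rho'\in V$ general and put $R':=R+\mbC\rho'$. A nonempty null set of $R'$ can only be $S$, with $\sigma=1$. Since $R'\ne0$, the induction hypothesis reads $F(\bv;R')=F^\flat(\bv;R')$. We integrate $\lambda_g\DR_g\psi_0^d$ against \eqref{eq:hyperplane}.\\

Call the vertex carrying $p_0$ the \emph{root}. For each vertex let $h$ be its genus and $m\ge1$ its number of zeros, counting the branches of nodes. Away from the root, the integrand has degree $2h$. The projectivized space of a level with residue space $R^*$ has dimension
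\begin{equation}\label{eq:level}
\sum_{\text{vertices}}(2h+m-1)+\dim R^*-1.
\end{equation}
In both $\cA$ and $\cB$, the level without the root has $R^*\ne0$. So a tree contributes only if it has the following two properties.
\begin{itemize}
\item[(a)] On the level without the root, $R^*$ is a line and every vertex has $m=1$.
\item[(b)] The residues do not vanish identically on any non-root vertex with $m=1$, since such a vertex would move in a stratum of dimension $2h-1$.
\end{itemize}
We call a collection of residues with zero sum \emph{generic} if no nonempty proper subcollection has zero sum.\\

Let $\Gamma\in\cA$ contribute. By (a), each top vertex has one edge and no marked zero, so the root is the only bottom vertex. By (b), each top vertex carries at least two poles. Thus $\Aut\Gamma$ is trivial, and $\Gamma$ defines a partition $\pi$ of $S$ whose singletons are the poles on the root. The space $V_1$ is $K_\pi:=\{r\in V\,|\,r_J=0\text{ for all }J\in\pi\}$. Since $\rho'$ is general, $R'\cap K_\pi$ is a line not contained in $R$ if and only if $V=R\oplus K_\pi$. In this case $|\pi|=\sigma+\dim R$, the root has no residue conditions, and the line is spanned by a vector $\rho$ that is generic on each top vertex. Normalizing the residues to $\rho$ identifies the top level birationally with the product of the strata of its vertices. The contribution of $\pi$ is therefore
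\begin{equation}\label{eq:A}
\sum_{w_J>0}\ \prod_{J\in\pi,\,|J|\ge2}\nu_{w_J}F(w_J,v_J;\mbC\rho|_J)\cdot F\big(v_0,v_Z,(-w_J)_{J\in\pi}\big),
\end{equation}
where for singletons there is no summation and $-w_{\{j\}}:=v_j$. On the algebraic side, $\pi$ separates $R'$ if and only if it separates $R$ and $R+K_\pi\ne V$. Hence
\begin{equation}\label{eq:flat}
F^\flat(\bv;R)=-\nu_0F^\flat(\bv;R')+\sum_{\pi:\,V=R\oplus K_\pi}B\big(v_0;(-\cL_J)_{J\in\pi},(Y_{v_i})_{i\in Z}\big).
\end{equation}

\begin{lemma}\label{lemma:one zero}
Identity \eqref{eq:key} holds if $\sigma=1$ and $Z=\emptyset$. In this case, for $0\ne\rho\in V$ we have
\begin{equation}\label{eq:one zero}
\nu_0F(v_0,v_S;\mbC\rho)=-\Coef_{\theta_S}h_{v_0}(\cL^{\mbC\rho}).
\end{equation}
In particular, if $\rho$ is generic, then
\begin{equation}\label{eq:generic}
\nu_0F(v_0,v_S;\mbC\rho)=-\Tr(E_{v_0}\cL_S),\qquad\sum_{w>0}\nu_wF(w,v_S;\mbC\rho)X_{-w}=-\cL_S.
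\end{equation}
\end{lemma}
\begin{proof}
We use an outer induction on $|S|$. Here $R\ne0$, since $d\ge0$, and \eqref{eq:key} says that $F=F^\flat$. The set $\cB$ is empty, because a bottom vertex needs a marked zero. In \eqref{eq:A} we have $|\pi|\ge2$, so \eqref{eq:generic} is known for the blocks of $\pi$. By \eqref{eq:full}, the expression \eqref{eq:A} equals the term of $\pi$ in \eqref{eq:flat}. Thus \eqref{eq:hyperplane} gives $F=F^\flat$.\\

A partition separates the line $\mbC\rho$ unless all of its blocks are null. Therefore
$$
F^\flat(v_0,v_S;\mbC\rho)=\nu_0^{-2}\Coef_{\theta_S}\Big(\Tr E_{v_0}(\cL^0)-\Tr E_{v_0}(\cL^{\mbC\rho})\Big).
$$
By \eqref{eq:coordinates} the first trace is linear in $\theta$, while $|S|\ge2$. This proves \eqref{eq:one zero}. For generic $\rho$ we have $\cL^{\mbC\rho}=\log z+\theta_S\cL_S$, and $\cL_S$ has order at most $-2$. This gives \eqref{eq:generic}.
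\end{proof}

It is convenient to restate \eqref{eq:one zero}. For any $\rho\in\mbC^S$ and $v\le0$ put
$$
U^\rho_v:=\sum_{j:\,v_j=v,\ \rho_j=0}\theta_j+\sum_{J:\,\rho_J=0,\ \rho|_J\ne0}\theta_J\,\nu_{-v}F(-v,v_J;\mbC\rho|_J),
$$
where the second sum is omitted if $\nu_v=0$. Then
\begin{equation}\label{eq:mean}
\cL(U^\rho)=\cL^{\mbC\rho}.
\end{equation}
To see this, compare the coefficients of $\theta_J$ in $U_v^\rho$ and in $-h_{-v}(\cL^{\mbC\rho})$. If $\rho_J\ne0$, both vanish. If $\rho|_J=0$, they agree by \eqref{eq:coordinates}. In the remaining case they agree by \eqref{eq:one zero} when $\nu_v<0$, and both vanish when $\nu_v=0$, as $\cL_J$ has order at most $-2$.\\

We return to arbitrary $\bv$. By \eqref{eq:full} and \eqref{eq:generic}, the expression \eqref{eq:A} equals the term of $\pi$ in \eqref{eq:flat}, up to the correction $\cC$. Hence \eqref{eq:hyperplane} becomes
\begin{equation}\label{eq:after A}
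F^\flat(\bv;R)=F(\bv;R)+\sum_{\Gamma\in\cB}\int\lambda_g\DR_g\psi_0^d\,[\Gamma]+\cE.
\end{equation}
Here $\cE=0$ unless $\sigma=1$ and $R=0$. In that case $\pi=\{S\}$ and
\begin{equation}\label{eq:E}
\cE=\sum_{i\in Z}\sum_{w,w'>0}\nu_w\nu_{w'}F(w',v_S;\mbC\rho')\,F(v_i,-w',-w)\,F(v_0,w,v_{Z\setminus i}).
\end{equation}

\subsubsection{Step 3 of the proof: the trees in $\cB$}

Let $\Gamma\in\cB$ contribute. By (a), $R'^\top=R$, and each bottom vertex carries exactly one marked zero. The top level then has dimension $\sum2h+d$, so \eqref{eq:level} gives $d=\sum_{\text{top}}(m-1)+\dim R-1$. Let $h_0$ and $m_0$ be the genus and the number of zeros of the root, and let $R_0$ be the image of $R$ in its residue space. The factor of the integrand at the root has degree $2h_0+d$, and it is pulled back from a stratum of dimension $2h_0+m_0+\dim R_0-2$. It follows that $R\to R_0$ is an isomorphism and that all other top vertices have $m=1$. We call these vertices \emph{leaves}.\\

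So each bottom vertex is joined to the root, and each leaf is joined to one bottom vertex. Let $S_0$ be the set of poles of $S$ on the root. If $p_i$, $i\in Z$, lies on a bottom vertex, let $S_i$ be the set of marked poles on this vertex and its leaves, and let $w_i>0$ be the label of the corresponding node on the root. By (b), $S_i\ne\emptyset$. If $p_i$ lies on the root, put $S_i:=\emptyset$ and $w_i:=v_i$.\\

Let $\rho\in R$ be general, so that $\cL^{\mbC\rho}=\cL^R$. The condition $R\subset V_1$ says that $\rho_j=0$ for each marked pole on the bottom level, and that $\rho_J=0$ for the set $J$ of poles on each leaf. By (b), $\rho|_J\ne0$. In particular the $S_i$ are null and $\Aut\Gamma$ is trivial. Conversely, every tree of this shape lies in $\cB$. The general fibre of the top level over the stratum of the root is birational to the product of the strata of the leaves, with residues in $\mbC\rho|_J$. So the top level contributes $F(v_0,w_Z,v_{S_0};R_0)$, times a factor $F(w',v_J;\mbC\rho|_J)$ for each leaf, where $w'$ labels its node.\\

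The residues on the bottom level are induced by $\rho'$. They are generic on each vertex, unless $\sigma=1$ and $S_i=S$. In the generic case, apply \eqref{eq:generic} to the vertex of $p_i$, and sum over all ways to distribute $S_i$ between this vertex and its leaves. Including the edge factors, and writing $w=w_i$, we get
$$
-\frac{\nu_w}{\nu_i}\Coef_{\theta_{S_i}}\Tr\Big(E_{v_i}\frac{\d\cL}{\d u_{-w}}(U^\rho)\Big)=\frac{\nu_w}{\nu_i}\Coef_{\theta_{S_i}}\Tr\big(E_{v_i}X_{-w}(\cL^R)\big)=c(v_i,w;S_i),
$$
by \eqref{eq:ODE}, \eqref{eq:mean} and integration by parts in $z$. These are the required terms of \eqref{eq:key}.\\

Finally, suppose that $\sigma=1$ and $S_i=S$. Then $S_0=\emptyset$, so $R=0$ and there are no leaves. The bottom vertex, with its edge factor, contributes $\nu_wF(v_i,v_S,-w;\mbC(\rho',0))$. Add an index $*$ to $S$, with $v_*=-w$, and apply \eqref{eq:mean} to the vector $(\rho',0)$, whose nonempty null sets are $S$, $\{*\}$ and $S\cup\{*\}$. Take the coefficient of $\theta_S\theta_*$ and pair it with $-\frac{\nu_w}{\nu_i}E_{v_i}$. By \eqref{eq:generic}, the result is
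$$
\nu_wF(v_i,v_S,-w;\mbC(\rho',0))+\sum_{w'>0}\nu_w\nu_{w'}F(w',v_S;\mbC\rho')F(v_i,-w',-w)=c(v_i,w;S).
$$
So these trees together with \eqref{eq:E} give the remaining terms of \eqref{eq:key}. Thus \eqref{eq:after A} is \eqref{eq:key}, and Theorem~\ref{theorem:main} is proved.\qed

\section{Differentials with residues and an extension of the KP hierarchy}\label{section:KP}

\subsection{The Miura transformation}

In this section we set $u_{(a,0)}=0$, and $E_v,X_v,Y_v,B,T$ refer to $\cL=\cL(u)$. Then $L:=\exp\cL=\d_x+\sum_{i\ge1}f_i\d_x^{-i}$ is the Lax operator of the KP hierarchy. Put $u_\alpha(x):=\sum_au_{(a,-\alpha)}e^{ax}$. Equation \eqref{eq:coordinates} reads
\begin{equation}\label{eq:Miura}
u_\alpha(x)=-\frac1\alpha\sum_{a\in\mbZ}e^{-ax}\Tr\exp(ax+\alpha\log L),\qquad\alpha\ge1.
\end{equation}
By polynomiality, $u_\alpha+f_\alpha$ is a differential polynomial in $f_1,\ldots,f_{\alpha-1}$. So \eqref{eq:Miura} is a Miura transformation.\\

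Let us add to $\bv$ any number of residueless poles, and form the series
$$
\bF(\bv):=\sum_{m\ge0}\frac1{m!}\sum_{\nu_{w_1},\ldots,\nu_{w_m}<0}F(\bv,w_1,\ldots,w_m;R)\,u_{w_1}\cdots u_{w_m},
$$
where $R$ is given by the vanishing of the last $m$ residues.

\begin{corollary}\label{corollary:series}
If $n\ge2$ and either $v_0$ is a pole or $|S|\ge2$, then $\bF(\bv)=B(v_0;Y_{v_1},\ldots,Y_{v_n})$. If $n\ge1$ and all $v_i$ are zeros, then $\bF(\bv)=-\nu_0^{-1}B(v_0;Y_{v_1},\ldots,Y_{v_n})$.
\end{corollary}
\begin{proof}
The collections $\pi$ that contribute to \eqref{eq:main} are those in which the poles $v_j$, $j\in S$, lie in distinct blocks. By \eqref{eq:ODE}, the blocks containing $v_j$ add up to $-X_{v_j}$. The other blocks, each with its factor $\nu_0$, replace $\log z$ by $\cL(u)$ in the exponent. The poles outside $\bigcup\pi$ make the same replacement in $X_{v_i}$, $i\in Z$. Finally, $\sigma+\dim R$ equals $|S|$ in the first case and $1$ in the second.
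\end{proof}

\subsection{The hierarchy}

Put $P(v,w):=\bF(v,w)$ if $v,w>0$, and $P(v,w):=0$ otherwise. Introduce variables $\varphi_v$, $v\in\mbZ^2$, for zeros and for poles with unconstrained residues. For $s\le0$, $d\ge0$ and $\beta\ge1$, let
\begin{align*}
H_{s,d}&:=\frac1{(d+2)!}\sum_{v_1,\ldots,v_{d+2}}\bF((0,s),v_1,\ldots,v_{d+2})\,\varphi_{v_1}\cdots\varphi_{v_{d+2}},\\
H_\beta&:=\frac12\sum_{v_1\le0\text{ or }v_2\le0}\bF((0,\beta),v_1,v_2)\,\varphi_{v_1}\varphi_{v_2}.
\end{align*}
Let $H_\beta^-$ be the part of $H_\beta$ in which $v_1$ and $v_2$ are both poles. The integrals in $P$ and $H_\beta$ contain no psi class, so they are symmetric in all the points. Consider the flows
\begin{align}
&\frac{\d u_{-v}}{\d t^\beta}=-a_vP(v,(0,\beta)),\qquad\frac{\d u_{-v}}{\d t^s_d}=0,&&v>0,\label{eq:flow u}\\
&\frac{\d\varphi_{-v}}{\d t^\beta}=-a_v\frac{\d H_\beta}{\d\varphi_v}-\sum_w\lb v,w\rb P(v,w)\frac{\d H^-_\beta}{\d\varphi_{-w}},&&v\in\mbZ^2,\label{eq:flow phi}\\
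&\frac{\d\varphi_{-v}}{\d t^s_d}=-a_v\frac{\d H_{s,d}}{\d\varphi_v}-\sum_w\lb v,w\rb P(v,w)\frac{\d H_{s,d}}{\d\varphi_{-w}},&&v\in\mbZ^2.\label{eq:flow top}
\end{align}
The coefficient of each monomial is a finite sum, because genera are nonnegative. Since $\lambda_g\DR_g$ is polynomial in the weights, these are PDEs written in Fourier modes, with $-a_v$ acting as $\d_x$. The first equation in \eqref{eq:flow u} is the system $\d u_\alpha/\d t^\beta=\d_xP_{\alpha\beta}$ of \cite[Theorem~3.2]{BRZ24} at $\varepsilon=1$, with $P_{\alpha\beta}=\sum_aP((a,\alpha),(0,\beta))e^{-ax}$.

\begin{theorem}\label{theorem:hierarchy}
Put $\Phi:=\sum_v\varphi_vY_v$ and $\exp(s\log L+\mu\Phi)=\sum_{j\ge0}M_{s,j}\mu^j$. Under the change of variables $(u,\varphi)\mapsto(L,\Phi)$, the system \eqref{eq:flow u}--\eqref{eq:flow top} becomes
\begin{align*}
&\frac{\d L}{\d t^\beta}=\frac1\beta[(L^\beta)_+,L],&&\frac{\d\Phi}{\d t^\beta}=\frac1\beta[(L^\beta)_+,\Phi],\\
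&\frac{\d L}{\d t^s_d}=0,&&\frac{\d\Phi}{\d t^s_d}=[\log L,M_{s,d+1}].
\end{align*}
All these flows commute, and $H_{s,d}=\Tr M_{s,d+2}$.
\end{theorem}
\begin{proof}
We write the Lax equations in the coordinates $(u,\varphi)$. Put $G_v:=(E_v)_+$ for $v>0$ and $G_v:=E_v$ for $v\le0$. By Lemma~\ref{lemma:basis}, $\Tr(G_vY_w)=\delta_{v+w,0}$, so $\varphi_{-v}=\Tr(G_v\Phi)$. Corollary~\ref{corollary:series} gives $\nu_vP(v,w)=-\Tr(E_vY_w)$ for $v,w>0$. Hence, for all $v$,
\begin{equation}\label{eq:projections}
X_v=Y_v+\sum_w\nu_wP(v,w)X_{-w},\qquad G_v=E_v+\nu_v\sum_wP(v,w)E_{-w}.
\end{equation}
It follows that $[\cL,G_v]=a_vY_v+\sum_w\lb v,w\rb P(v,w)Y_{-w}$. The corollary also gives $H_{s,d}=\Tr M_{s,d+2}$. Taking the gradient with respect to $\Phi$, we get $M_{s,d+1}=\sum_w\frac{\d H_{s,d}}{\d\varphi_{-w}}G_w$. Therefore $\Tr(G_v[\cL,M_{s,d+1}])=-\Tr([\cL,G_v]M_{s,d+1})$ is the right-hand side of \eqref{eq:flow top}.\\

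For the flow $t^\beta$, put $b:=(0,\beta)$ and $W:=(L^\beta)_+/\beta$, so that $W'=Y_b$. From $\d\cL/\d t^\beta=[W,\cL]$ we get $\d A_v/\d t^\beta=[W,A_v]-a_vY_b$, and so
$$
\frac{\d E_v}{\d t^\beta}=[W,E_v]-a_vD_v(Y_b).
$$
For $v>0$ the trace of this equation is \eqref{eq:flow u}. For $v\le0$ it gives $\d\varphi_{-v}/\d t^\beta=-a_vB(v;Y_b,\Phi)$, which is \eqref{eq:flow phi}. For $v>0$ we have $\varphi_{-v}=\Tr(E_v\Phi_-)$ and $\d\Phi_-/\d t^\beta=[W,\Phi_-]_-$, so
$$
\frac{\d\varphi_{-v}}{\d t^\beta}=-a_vB(v;Y_b,\Phi_-)-\Tr\big((E_v)_-[W,\Phi_-]\big).
$$
By the symmetry of $T$ and \eqref{eq:projections},
$$
B(v;Y_b,\Phi_-)=\sum_{y\le0}\varphi_yB(y;X_v,Y_b)=\frac{\d H_\beta}{\d\varphi_v}+\sum_w\nu_wP(v,w)\frac{\d H^-_\beta}{\d\varphi_{-w}}.
$$
In the second term we may replace $W$ by $E_b/\beta$, since the error has order less than $-1$. For the same reason $T(-w,b,y)=B(-w;Y_b,X_y)$ if $w>0$ and $y\le0$. Lemma~\ref{lemma:basis} and \eqref{eq:projections} then give
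$$
\Tr\big((E_v)_-[W,\Phi_-]\big)=-\nu_v\sum_wa_wP(v,w)\frac{\d H^-_\beta}{\d\varphi_{-w}},
$$
and \eqref{eq:flow phi} follows.\\

The flows $t^\beta$ commute by the zero curvature equations of the KP hierarchy. They act by conjugation with operators that depend only on $L$. Hence they commute with the flows $t^s_d$, which fix $L$ and are equivariant under conjugation. The flows $t^s_d$ are Hamiltonian for the bracket $\Tr([\cL,\nabla f]\nabla g)$, which has constant coefficients for fixed $L$. Their Hamiltonians are in involution by the standard argument shift method \cite{Man76}. Namely, put $c_{i,j}:=\Tr([\cL,M_{s,i}]M_{s',j})$. The identity $s[\cL,M_{s,i+1}]+[\Phi,M_{s,i}]=0$ gives $sc_{i+1,j}=s'c_{i,j+1}$, and $c_{0,j}=0$. So all $c_{i,j}$ vanish if $s\ne0$, and by skew-symmetry also if $s'\ne0$. If $s=s'=0$, then $c_{i,j}$ is a multiple of $\Tr[\cL,\Phi^{i+j}]=0$.
\end{proof}

\begin{remark}
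Since $Y_{(a,1)}=e^{ax}$, Corollary~\ref{corollary:series} gives $P_{1,\alpha}=-\frac1\alpha\res L^\alpha$, where $\res$ denotes the coefficient of $\d_x^{-1}$. Thus the restriction of Theorem~\ref{theorem:hierarchy} to $\Phi=0$ is \cite[Theorem~3.5]{BRZ24}, with the same normalization of the variables and times, and \eqref{eq:Miura} expresses the DR coordinates of that theorem through $L$.
\end{remark}

\end{document}
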